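\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}
\def\E{\mathbb{E}}\def\F{\mathbb{F}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}
\def\Fc{\mathcal{F}}\def\Nc{\mathcal{N}}\def\Rc{\mathcal{R}}\def\Zc{\mathcal{Z}}\def\Mc{\mathcal{M}}
\def\af{\mathfrak{a}}\def\eps{\varepsilon}\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\1{\mathbf{1}}
\def\uY{\underline{Y}}\def\uZ{\underline{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\es}{ess\,sup}
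\allowdisplaybreaks

\begin{document}
\title{Time-inconsistency as a remedy for moral hazard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuous-time moral hazard with a sophisticated present-biased agent who remembers his own effort, and a principal who may use any mechanism with messages. We determine exactly which allocations can be implemented. In the theory of Hern\'andez and Possama\"i, contracts and strategies depend on the output only, and incentives are described by an infinite system of BSDEs and a stochastic target constraint. Here they reduce to a comparison with one scalar BSDE. An allocation is implementable if and only if, at every date, the agent values it at least as much as a certain time-consistent agent values his best deviation. A right to quit with severance pay implements all such allocations. After an arbitrarily small perturbation, it does so as the unique equilibrium outcome of every sufficiently fine game between finitely many selves. Consequently, for every log-convex discount function which is not exponential near the origin, the principal's value tends to the first best as limited liability is relaxed. Under limited liability, moral hazard turns into limited commitment in the instantaneous gratification limit.
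\end{abstract}

This paper asks how much hidden effort a principal can obtain, and at what price, from an agent who disagrees with his future selves. When effort is observable, the principal dictates it and only has to secure the agent's participation. This is the first best. When it is hidden, she ordinarily has to tie pay to a noisy output and to compensate the agent for the risk. We show that a time-inconsistent agent offers her a second instrument. His later selves know what he did, and they can be made to punish him for it.

\medskip
The continuous-time theory goes back to Holmstr\"om and Milgrom \cite{HM}. Sannikov \cite{San} and Cvitani\'c, Possama\"i and Touzi \cite{CPT} reduced it to stochastic control, by describing the agent's continuation utility through a backward stochastic differential equation (BSDE for short). Two restrictions are built into this approach. Contracts depend on the output only, and the agent's behaviour does not react to his own past effort. For a time-consistent agent neither is costly, since he would never volunteer to be punished for an effort which is already sunk.

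\medskip
A sophisticated time-inconsistent agent plays a game against his future selves, see Strotz \cite{Strotz} and Pollak \cite{Pollak}, and in continuous time Ekeland and Lazrak \cite{EL}, Bj\"ork, Khapko and Murgoci \cite{BKM}, and Hern\'andez and Possama\"i \cite{HP1}. Moral hazard with such agents was studied in discrete time by Y{\i}lmaz \cite{Yil} and by Balletta and Immordino \cite{BI}, and under renegotiation by Cetemen, Feng and Urgun \cite{CFU}. The general continuous-time theory is due to Hern\'andez and Possama\"i \cite{HP}. They keep both restrictions, and find that the principal must steer a forward Volterra equation into an infinite-dimensional stochastic target. Possama\"i and Talbi \cite{PT} have since lifted such dynamics to a Sobolev space and applied viscosity methods to a class of these contracting problems. As far as we know, the problem without the two restrictions has not been characterised.

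\medskip
The idea that later selves can discipline earlier ones is not ours. Laibson \cite{Lai} and Bernheim, Ray and Yeltekin \cite{BRY} study personal rules in infinite-horizon saving problems, and in \cite{BRY} a lapse is punished by a consumption binge. Bond and Sigurdsson \cite{BS} and Yu \cite{Yu} use options left to a future self to relax constraints due to hidden information. Ma \cite{Ma} removes moral hazard in teams by letting agents report on each other. We also borrow from Abreu \cite{Abreu} the principle of reverting to the worst equilibrium, and from Beno\^it and Krishna \cite{BK} and Conlon \cite{Con} the insight that a small incentive near the end of a finite game can be amplified backwards. Small preferences for honesty are used for unique implementation by Kartik, Tercieux and Holden \cite{KTH}. Our contribution is to identify, under moral hazard, the worst punishment that any mechanism can produce, and to deduce an exact description of what can be implemented.

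\subsection*{Our results}

Let us describe our main result, Theorem \ref{thm:main}, for separable preferences. The agent exerts an effort $\alpha$ at cost $c$. He receives a flow $\pi\ge0$ and a terminal payment $\xi\ge 0$, both measured in utils. His discount function $f$ is log-convex, as are the hyperbolic and quasi-hyperbolic ones, and $\rho_0:=-f'(0)$ is his short-run discount rate. Then some mechanism implements $(\pi,\xi,\alpha)$ if and only if, for every $t\in[0,T]$,
\[
\E^{\alpha}\bigg[f(T-t)\xi+\int_t^Tf(r-t)\big(\pi_r-c_r(\alpha_r)\big)\d r\bigg|\Fc_t\bigg]\ge\es_{\alpha'}\E^{\alpha'}\bigg[\e^{-\rho_0(T-t)}\xi+\int_t^T\e^{-\rho_0(r-t)}\big(\pi_r-c_r(\alpha'_r)\big)\d r\bigg|\Fc_t\bigg].
\]
For exponential $f$ this is the classical incentive constraint. In general, obedience is evaluated with the true discount function, and disobedience with the impatient rate $\rho_0$. The theorem covers non-Markovian models and recursive preferences, and it needs no uniqueness or regularity of the maximiser of the Hamiltonian.

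\medskip
One simple mechanism always suffices. The agent may quit at any time, against a severance payment equal to the right-hand side above. He stays as long as he has obeyed, and he quits once he has shirked. Quitting is acceptable to the self who does it, but earlier selves would like him to be more patient, and they work in order to avoid it. Nobody quits in equilibrium. We draw four conclusions.
\begin{enumerate}
\item The mechanism does not rely on infinitesimal selves or on a favourable choice of equilibrium. Suppose the agent attaches an arbitrarily small value $\eps>0$ to finishing the job with a clean record. Then one severance schedule makes the allocation the \emph{unique} equilibrium outcome for every sufficiently fine partition of time among finitely many selves. For a time-consistent agent, the same perturbation relaxes the incentive constraint only by $O(\eps)$.

\item Suppose $f$ is not exponential near the origin, however slightly. Then the principal's value converges to the first best as the lower bound on payments is removed, see Theorem \ref{thm:FB}. In the Holmstr\"om--Milgrom technology with logarithmic utility, this condition on $f$ is also necessary, and the contracts of \cite{HP} stay bounded away from the first best for every $f$. The two restrictions above are thus costly for a time-inconsistent agent.

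\item Under limited liability, a flat wage sustains substantial effort. Take the quasi-hyperbolic calibration and the horizon $T=50$ used for illustration in \cite{HP}. Until date $45$, a flat wage sustains any constant effort costing at most $58\%$ of the utility of the wage, see Section \ref{sec:flat}. Without the right to quit, and with the strategies of \cite{HP}, it sustains none.

\item The instantaneous gratification limit of Harris and Laibson \cite{HL} is raised as a question in \cite{HP}. For our mechanisms the incentive constraints disappear in this limit, and all that remains is that the agent must be willing to stay, see Theorem \ref{thm:IG}.
\end{enumerate}

As in \cite{HP}, the principal commits, knows the agent's preferences and controls his consumption. For a fixed liability bound and a general $f$ we identify her feasible set exactly, but we do not compute her optimum in closed form.

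\medskip
Section \ref{sec:problem} formulates the problem. Section \ref{sec:general} states and proves the characterisation, and Section \ref{sec:examples} applies it. The Appendix contains a comparison lemma and the proofs of the results of Section \ref{sec:examples}.

\medskip
{\small\textbf{Notations:} $\R_+:=[0,\infty)$, $x^+:=\max(x,0)$, $x^-:=(-x)^+$, and $\|\cdot\|_\infty$ is the essential supremum norm. Relations between random variables hold almost surely. A partition is a set $\Pi=\{0=t_0<\dots<t_N=T\}$, with steps $\ell_i:=t_{i+1}-t_i$ and mesh $|\Pi|:=\max_i\ell_i$. The letter $C$ denotes constants which may change from line to line.}

\section{Problem statement}\label{sec:problem}

\subsection{Controlled state equation}

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ under a probability $\P$, with augmented filtration $\F=(\Fc_t)_{t\in[0,T]}$. The output is $X=x_0+\int_0^\cdot\sigma_r\d B_r$, and we assume that it generates $\F$. An \emph{effort} is a progressive process $\alpha$ with values in a compact metric space $A$. We are given a bounded $\R^d$-valued drift $b_t(a)$, which is progressive for each $a$ and continuous in $a$. An effort $\alpha$ selects, by Girsanov's theorem, the probability $\P^\alpha$ under which $B^\alpha:=B-\int_0^\cdot b_r(\alpha_r)\d r$ is a Brownian motion. We write $\E^\alpha$ for its expectation. All coefficients may depend on the past of $X$, and we omit this dependence.

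\subsection{The agent's problem}

Payments take values in a set $I$, which is either $\R_+$ (limited liability) or $\R$. A \emph{contract} $(\tau,\pi,\xi)$ consists of a stopping time $\tau\le T$ at which the relationship ends, a bounded progressive $I$-valued flow $\pi$, and a bounded $\Fc_\tau$-measurable $I$-valued final payment $\xi$. Given a contract and an effort, the self of date $s$ values what remains at time $t\in[s,T]$ at $Y^s_t$, where
\begin{equation}\label{eq:val}
Y^s_t=\xi+\int_t^T\1_{\{r<\tau\}}h_r(s,Y^s_r,Z^s_r,\pi_r,\alpha_r)\d r-\int_t^TZ_r^s\cdot\d B_r .
\end{equation}
His utility is $V_s:=Y^s_s$. These are Volterra preferences as in \cite{HP}, normalised so that all selves measure value in units of the final payment.

\begin{assumption}\label{ass}
The generator $h_r(s,y,z,p,a)$ is defined for $0\le s\le r\le T$ and $(y,z,p,a)\in\R\times\R^d\times I\times A$. It is progressive, continuous in $(s,y,z,p,a)$, and continuously differentiable in $s$. There is $K>0$ such that
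\begin{enumerate}
\item $h_r(s,0,0,p,a)$ is uniformly bounded when $p$ stays in a bounded set, and
\[
|h_r(s,y,z,p,a)-h_r(s,y',z',p,a)|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|;
\]
\item $\partial_sh_r(s,y,z,p,a)\le K\dist(y,I);$
\item if $I=\R_+$, then $h_r(s,0,0,p,a)\ge-K$, and there is $a_0\in A$ for which always $h_r(s,0,0,p,a_0)\ge0$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. Condition $(ii)$ expresses present bias: compared with ending the relationship, continuing it looks better from afar than from nearby. Condition $(iii)$ says that the agent can avoid losses by not working.

\medskip
Here are three examples. Let $c_t(a)\ge0$ be a bounded progressive cost, continuous in $a$, with $c_t(a_0)=0$. Let $f$ be a positive, non-increasing function of class $C^2$ on $[0,T]$ with $f(0)=1$. Suppose that it is log-convex, which means that the discount rate $\rho:=-f'/f$ is non-increasing.
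\begin{enumerate}[label=(\Alph*)]
\item \emph{Separable utility with continuous payments.} Take $I=\R_+$ and $h=b_r(a)\cdot z+p-c_r(a)-\rho(r-s)y$. Then, on $\{t\le\tau\}$,
\[
V_t=\E^\alpha\bigg[f(\tau-t)\xi+\int_t^\tau f(r-t)\big(\pi_r-c_r(\alpha_r)\big)\d r\bigg|\Fc_t\bigg].
\]
Condition $(ii)$ holds because $\partial_sh=\rho'(r-s)y$.

\item \emph{Separable utility with a terminal payment only.} Work stops at $\tau$, and $\xi$ is paid at $T$. Take $I=\R$ and $h=b_r(a)\cdot z-c_r(a)f(r-s)/f(T-s)$. Condition $(ii)$ holds because the logarithmic derivative of this ratio in $s$ is $\rho(r-s)-\rho(T-s)\ge0$.

\item \emph{Exponential utility of discounted income.} Subtract $\frac12\gamma_{\rm A}f(T-s)|z|^2$ from the generator in (B), where $\gamma_{\rm A}>0$ is the risk aversion. Then $Y^s$ is the certainty equivalent of self $s$ in money of date $T$. Condition $(ii)$ still holds, as $f$ is non-increasing.
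\end{enumerate}
Examples (B) and (C) are the preferences of \cite[Sections 4.2 and 4.3]{HP}.

\medskip
We now let the agent talk. A \emph{mechanism} consists of a measurable space $\mathsf M$, and of a map which assigns a contract $(\tau,\pi,\xi)(m)$ to every progressive $\mathsf M$-valued message process $m=(m_t)_{t\in[0,T)}$. The map is non-anticipative: $\tau\wedge t$, $\pi\1_{[0,t)}$ and $\xi\1_{\{\tau<t\}}$ depend only on the restriction of $m$ to $[0,t)$. A \emph{play} is a pair $\nu=(\alpha,m)$ on $[0,T)$. We write $Y^s(\nu)$ and $V_s(\nu)$ for the corresponding values in \eqref{eq:val}. A strategy must say how play continues after any history of efforts and messages.

\begin{definition}
Let $\mathbb T\subset[0,T]$ contain $0$ and $T$. A strategy on $\mathbb T$ is a family $(\Sigma_t)_{t\in\mathbb T}$ of maps from plays to plays with the following properties. The play $\Sigma_t\nu$ agrees with $\nu$ on $[0,t)$, it depends only on the restriction of $\nu$ to $[0,t)$, and $\Sigma_{t'}\Sigma_t\nu=\Sigma_t\nu$ for $t\le t'$. The outcome of the strategy is the contract and the effort generated by $\Sigma_0\nu$, which does not depend on $\nu$.
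\end{definition}

If self $t$ follows $\nu$ until $t'$ and then hands over to his successors, the resulting play is $\Sigma_{t'}\nu$. Equilibrium therefore rests on the inequality
\begin{equation}\label{eq:eq}
V_t(\Sigma_{t'}\nu)\le V_t(\Sigma_t\nu)+\delta(t'-t),\ \text{for every play }\nu.
\end{equation}

\begin{definition}\label{def:eq}
A strategy on $[0,T]$ is an equilibrium if for every $\delta>0$ there is $\ell>0$ such that \eqref{eq:eq} holds whenever $0<t'-t\le\ell$. A strategy on a partition $\Pi$ is a $\Pi$-equilibrium if \eqref{eq:eq} holds with $\delta=0$ for all consecutive dates $t<t'$ of $\Pi$.
\end{definition}

\begin{remark}\label{rmk:eq}
\begin{enumerate}
\item The first notion is the one of {\rm\cite{HP1,HP}}, now applied after every private history. The second is exact subgame perfection in the game where self $t_i$ controls $[t_i,t_{i+1})$, as in Pollak {\rm\cite{Pollak}} and Yong {\rm\cite{Yong}}.
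\item The model of {\rm\cite{HP}} is the case of a trivial $\mathsf M$, $\tau=T$, and strategies whose continuation ignores the past effort. For such strategies, messages add nothing. Indeed, a self who changes only his effort then leaves the contract and all later efforts unchanged, so the equilibrium effort is also an equilibrium of the realised contract.
\end{enumerate}
\end{remark}

\subsection{The principal's problem}

As in \cite{HP}, the project runs until $T$ on the equilibrium path. An \emph{allocation} $\af=(\pi^\star,\xi^\star,\alpha^\star)$ is thus a contract with $\tau=T$, together with an effort. We write $Y^s$ and $V_s$, or $V_s(\af)$, for its values. It is \emph{implementable} if it is the outcome of an equilibrium of some mechanism. Given a criterion $J$ and a reservation utility $R_0$, the principal's second-best and first-best values are
\[
{\rm V^P}:=\sup\big\{J(\af):\af\text{ implementable},\ V_0(\af)\ge R_0\big\},\qquad {\rm V^P_{FB}}:=\sup\big\{J(\af):V_0(\af)\ge R_0\big\}.
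\]

To address uniqueness, we shall perturb the agent's preferences. Given $\af$ and $\eps\ge0$, the \emph{$\eps$-perturbed game} of a mechanism is obtained by adding
\[
\eps\1_{\{\tau=T,\ \alpha_t=\alpha^\star_t\text{ for a.e. }t\}}
\]
to the final payment in \eqref{eq:val}. This term may be read as a slight taste for keeping one's word, or as a small chance that an outsider will verify and reward a clean record.

\section{The second-best problem: general scenario}\label{sec:general}

\subsection{Integrability and Hamiltonian}

We use the following result, see Kobylanski \cite{Kob} and Zhang \cite[Chapter 7]{Zhang}. Consider a BSDE with a bounded terminal value, whose generator is bounded at $(y,z)=(0,0)$ and satisfies the inequality in Assumption \ref{ass}.$(i)$. Then it has a unique solution such that $Y$ is bounded and continuous and $\int Z\cdot\d B$ is a BMO martingale. All solutions below are in this class. The word \emph{comparison} always refers to Lemma \ref{lem:comp}.

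\medskip
Let $H_r(y,z,p):=\max_{a\in A}h_r(r,y,z,p,a)$. To an allocation $\af$ we associate the scalar BSDE
\begin{equation}\label{eq:ref}
\uY_t=\xi^\star+\int_t^TH_r(\uY_r,\uZ_r,\pi^\star_r)\d r-\int_t^T\uZ_r\cdot\d B_r .
\end{equation}
By measurable selection, there is an effort $\hat\alpha$ which attains the maximum in $H_r(\uY_r,\uZ_r,\pi_r^\star)$. Thus $\uY$ is the optimal value of a time-consistent agent who uses, at each instant, the generator of the current self. It does not depend on $\alpha^\star$. When $I=\R_+$, comparison with zero gives $\uY\ge0$, and also $Y^s\ge-KT\e^{KT}$ for every contract and effort. In particular, $\uY$ is always $I$-valued.

\medskip
We call $\af$ \emph{regular} if there is a constant $\Lambda$ such that $|\partial_sh_r(s,\uY_r,\uZ_r,\pi^\star_r,a)|\le\Lambda$ for all $s\le r$ and $a\in A$, $\d r\otimes\d\P$--a.e. Every allocation is regular in Examples (A) and (B). In Example (C) it suffices that $\uZ$ be bounded.

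\subsection{The family of severance mechanisms}

Let $S$ be a bounded, continuous, adapted, $I$-valued process with $S_T=\xi^\star$. The \emph{severance mechanism} $S$ has $\mathsf M=\{0,1\}$, where $1$ means `I quit', and
\[
\tau(m):=\inf\{t:m_t=1\}\wedge T,\qquad\pi(m):=\pi^\star,\qquad\xi(m):=S_{\tau(m)}.
\]
We shall use $S=\uY+\eta_\eps$, where $\eta_\eps(t):=\eps\e^{-2KT}(\e^{K(T-t)}-1)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For a regular allocation $\af$, the following statements are equivalent.
\begin{enumerate}
\item $V_t\ge\uY_t$ for every $t\in[0,T]$.
\item $\af$ is implementable.
\item $\af$ is the outcome of an equilibrium of the severance mechanism $\uY$.
\item For every $\eps>0$ and every partition with $\Lambda|\Pi|<K\e^{-2KT}\eps$, the $\eps$-perturbed game of the severance mechanism $\uY+\eta_\eps$ has a $\Pi$-equilibrium, and all its $\Pi$-equilibria have outcome $\af$.
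\item There are non-negative numbers $\eps_n\to0$ and partitions with $|\Pi_n|\to0$ such that, for each $n$, $\af$ is the outcome of a $\Pi_n$-equilibrium of the $\eps_n$-perturbed game of some mechanism.
\end{enumerate}
Regularity is not needed to deduce $(i)$ from $(ii)$ or $(v)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $h$ does not depend on $s$, then $V_t\le\uY_t$, with equality at all dates exactly when $\alpha^\star$ maximises the Hamiltonian. We recover the incentive constraint of {\rm\cite{San,CPT}}, and messages are useless.
\item In our normalisation, \eqref{eq:ref} is the first equation of the system in {\rm\cite[Section 3.2]{HP}}, with the term coupling it to the other equations deleted. Read forwards, it parametrises $\xi^\star$ by an initial value and one process $\uZ$, as in {\rm\cite{CPT}}. The Volterra controls and the stochastic target are no longer needed. Effort becomes a control of the principal, subject only to the inequalities in $(i)$.
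\end{enumerate}
\end{remark}

The proof occupies the rest of this section. We begin by comparing the values of different selves.

\begin{lemma}\label{lem:selves}
For every contract, every effort, and $s\le s'\le t$,
\begin{equation}\label{eq:selves}
Y^s_t\ge Y^{s'}_t-K\e^{KT}(s'-s)\int_t^T\big\|\dist(Y^{s'}_r,I)\big\|_\infty\d r.
\end{equation}
Moreover, if an allocation satisfies $V_t\ge\uY_t$ for all $t$, then $Y^s_t\ge\uY_t$ for all $s\le t$.
\end{lemma}
\begin{proof}
Along $(Y^{s'},Z^{s'})$, the generator of self $s'$ exceeds that of self $s$ by at most $K(s'-s)\dist(Y^{s'}_r,I)$, by Assumption \ref{ass}.$(ii)$. Comparison gives \eqref{eq:selves}.

For the second claim, let $D(t):=\sup\{\|\dist(Y^s_r,I)\|_\infty:r\ge t,\ s\le r\}$. This function is bounded and non-increasing. Taking $s'=t$ in \eqref{eq:selves}, we get $Y^s_t\ge\uY_t-C\int_t^TD(r)\d r$. Since $\uY$ is $I$-valued, it follows that $D(t)\le C\int_t^TD(r)\d r$. Hence $D=0$ by Gronwall's lemma, which proves the claim.
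\end{proof}

\subsection{A lower bound valid for every mechanism}

The agent can always send the equilibrium messages while exerting $\hat\alpha$. His successors may abandon this plan, but they do so only for something they prefer, and by Lemma \ref{lem:selves} he likes their choice at least as much as they do. The difficulty is that this last assertion requires all off-path values to lie in $I$, which must be proved at the same time.

\begin{proposition}\label{prop:nec}
Let $\delta,\eps\ge0$, and consider the $\eps$-perturbed game of any mechanism. Let $\Sigma$ be a strategy on a partition $\Pi$, with outcome $\af$, which satisfies \eqref{eq:eq} for all consecutive dates. There is a constant $C$, depending only on $K$ and $T$, such that
\[
Y^s_{t_j}\ge\uY_{t_j}-C\big(\delta+\eps+|\Pi|\big),\ \text{for all } j\text{ and }s\le t_j.
\]
\end{proposition}
\begin{proof}
In this proof, values of plays are those of the perturbed game. Let $\Nc_j$ be the set of plays of the form $\Sigma_{t_j}\nu$. By the definition of a strategy, $\Nc_j\subset\Nc_{j+1}$, and $\Sigma_{t_j}\nu=\nu$ for $\nu\in\Nc_j$. For $j<N$, put
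\[
u_j:=\sup\big\{\|\dist(Y^s_r(\nu),I)\|_\infty:\nu\in\Nc_j,\ s\le t_j\le r\le t_{j+1}\big\},\qquad D_j:=\sum_{k=j}^{N-1}\ell_ku_k,
\]
and $D_N:=0$. These numbers are finite, and they vanish when $I=\R$. By \eqref{eq:selves},
\begin{equation}\label{eq:step0}
Y^s_{t_j}(\nu)\ge V_{t_j}(\nu)-C(t_j-s)D_j,\qquad\nu\in\Nc_j,\ s\le t_j.
\end{equation}

\textbf{Step 1.} Fix $j$ and a play $\nu=(\alpha,m)$, with contract $(\tau,\pi,\xi)$. Let $(G,\zeta)$ be a pair in our class of solutions such that $G_T\le\xi$ and, on $[t_i,t_{i+1}]$ for each $i\ge j$,
\[
\d G_r=-\big(\1_{\{r<\tau\}}h_r(t_i,G_r,\zeta_r,\pi_r,\alpha_r)+\phi_r\big)\d r+\zeta_r\cdot\d B_r,\qquad\phi\le0.
\]
We claim that
\begin{equation}\label{eq:step1}
V_{t_j}(\Sigma_{t_j}\nu)\ge G_{t_j}-C(\delta+D_j).
\end{equation}
Let $W_i:=V_{t_i}(\Sigma_{t_i}\nu)$ and $e_i:=\|(G_{t_i}-W_i)^+\|_\infty$. Since $\Sigma_T\nu=\nu$, we have $e_N=0$. Fix $j\le i<N$ and put $\bar\nu:=\Sigma_{t_{i+1}}\nu\in\Nc_{i+1}$. By \eqref{eq:step0},
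\[
Y^{t_i}_{t_{i+1}}(\bar\nu)\ge W_{i+1}-C\ell_iD_{i+1}\ge G_{t_{i+1}}-e_{i+1}-C\ell_iD_j.
\]
The plays $\bar\nu$ and $\nu$ agree before $t_{i+1}$, and the mechanism is non-anticipative. We may therefore compare $Y^{t_i}(\bar\nu)$ with $G$ on $[t_i,t_{i+1}]$. Together with \eqref{eq:eq}, this gives
\[
W_i\ge V_{t_i}(\bar\nu)-\delta\ell_i\ge G_{t_i}-\e^{K\ell_i}\big(e_{i+1}+C\ell_iD_j\big)-\delta\ell_i.
\]
Hence $e_i\le\e^{K\ell_i}(e_{i+1}+C\ell_iD_j)+\delta\ell_i$, and \eqref{eq:step1} follows by iteration.

\medskip
\textbf{Step 2.} We show that $D_0\le C(\delta+|\Pi|)$. We may assume that $I=\R_+$. Let $\nu\in\Nc_j$, and let $\nu^0$ be obtained from $\nu$ by switching to the effort $a_0$ at $t_j$. Then $\Sigma_{t_j}\nu^0=\nu$. By Assumption \ref{ass}.$(iii)$, Step 1 applies to $\nu^0$ with $(G,\zeta)=(0,0)$. Using also \eqref{eq:step0}, we obtain
\[
Y^s_{t_j}(\nu)\ge-C(\delta+D_j),\qquad\nu\in\Nc_j,\ s\le t_j.
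\]
Now let $j<N$, and apply this bound at the index $j+1$ to $\nu\in\Nc_j\subset\Nc_{j+1}$. Since $h_r(s,0,0,p,a)\ge-K$, comparison with zero on $[t_j,t_{j+1}]$ yields $u_j\le C(\delta+D_{j+1}+|\Pi|)$. Thus
\[
D_j\le(1+C\ell_j)D_{j+1}+C\ell_j(\delta+|\Pi|),
\]
and the bound on $D_0$ follows by iteration from $D_N=0$.

\medskip
\textbf{Step 3.} Let $\nu^\star=(\alpha^\star,m^\star)\in\Nc_0$ be the equilibrium play. Let $\hat\nu$ have the messages $m^\star$ throughout, the effort $\alpha^\star$ before $t_j$, and the effort $\hat\alpha$ afterwards. Its contract is $(T,\pi^\star,\xi^\star)$, and $\Sigma_{t_j}\hat\nu=\nu^\star$. Step 1 applies to $\hat\nu$ with $(G,\zeta)=(\uY,\uZ)$. Indeed, on $[t_i,t_{i+1}]$,
\[
\phi_r=h_r(r,\uY_r,\uZ_r,\pi^\star_r,\hat\alpha_r)-h_r(t_i,\uY_r,\uZ_r,\pi_r^\star,\hat\alpha_r)\le0,
\]
by Assumption \ref{ass}.$(ii)$, because $\uY$ is $I$-valued. By \eqref{eq:step1}, \eqref{eq:step0} and Step 2, we get $Y^s_{t_j}(\nu^\star)\ge\uY_{t_j}-C(\delta+|\Pi|)$ for $s\le t_j$. Finally, $Y^s(\nu^\star)\le Y^s+\e^{KT}\eps$ by comparison.
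\end{proof}

\subsection{Self-enforcement and proof of the main result}

Consider a severance mechanism $S$. For a play $\nu=(\alpha,m)$, define the time of first disobedience
\[
\chi(\nu):=\inf\bigg\{t:\int_0^t\1_{\{\alpha_r\ne\alpha_r^\star\}}\d r>0\bigg\}\wedge T.
\]
Let $\Sigma^\star_t\nu$ agree with $\nu$ on $[0,t)$, and have the effort $\alpha^\star$ and the constant message $\1_{\{\chi(\nu)<t\}}$ on $[t,T)$. In words, the agent quits at once if he has disobeyed, and otherwise he stays and obeys. For $t\le t'$ we have $\{\chi(\Sigma_t^\star\nu)<t'\}=\{\chi(\nu)<t\}$. Hence $\Sigma^\star$ is a strategy, and its outcome is $\af$.

\medskip
We write $\nu\sim\nu'$ if the two plays have the same $\tau$ and the same effort almost everywhere before $\tau$. Such plays have the same values, also in the perturbed game. Let $Y^{s,\eps}$ denote the values of the allocation $(\pi^\star,\xi^\star+\eps,\alpha^\star)$.

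\begin{lemma}\label{lem:block}
Suppose that $\d S_r=-\psi_r\d r+\zeta_r\cdot\d B_r$, where $\int\zeta\cdot\d B$ is a {\rm BMO} martingale. Let $\eps\ge0$, $\kappa\in\R$ and $0\le t<t'\le T$, and assume that, on $[t,t']$,
\begin{equation}\label{eq:block}
\psi_r\ge\max_{a\in A}h_r(t,S_r,\zeta_r,\pi_r^\star,a)+\kappa\ \ \text{a.e.},\qquad S_r\le Y^{t,\eps}_r.
\end{equation}
Then, for every play $\nu$ of the $\eps$-perturbed game,
\begin{equation}\label{eq:gain}
V_t(\Sigma^\star_{t'}\nu)\le V_t(\Sigma_t^\star\nu)+\e^{2KT}\kappa^-(t'-t).
\end{equation}
If $\kappa>0$ and the second inequality in \eqref{eq:block} is strict, then almost sure equality in \eqref{eq:gain} implies $\Sigma^\star_{t'}\nu\sim\Sigma_t^\star\nu$.
\end{lemma}
\begin{proof}
Let $\bar\nu:=\Sigma^\star_{t'}\nu$, and let $\tau$ and $\chi$ be its times of termination and of first disobedience. On $\{\tau<t\}$, both plays have already ended in the same way. We therefore work on $\{\tau\ge t\}\in\Fc_t$. Put
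\[
\theta:=(\chi\vee t)\wedge\tau.
\]
The bonus $\eps$ is received exactly on $\{\theta=T\}$. On $\{\theta<T\}$, the agent has either quit or disobeyed before $t'$, so that $\tau\le t'$, and his final payment is $S_\tau$. On this event, we compare $S$ with $Y^t(\bar\nu)$ over $[\theta,\tau]$. By the first inequality in \eqref{eq:block}, and with the notation of Lemma \ref{lem:comp},
\begin{equation}\label{eq:theta}
Y^t_\theta(\bar\nu)\le S_\theta-\kappa\,\E^\Q\bigg[\int_\theta^\tau\Gamma_r\d r\bigg|\Fc_\theta\bigg]\le S_\theta+\e^{KT}\kappa^-(t'-t),\ \text{on }\{\theta<T\}.
\end{equation}

On $\{\chi<t\}$, we have $\theta=t$ and $V_t(\Sigma_t^\star\nu)=S_t$. So \eqref{eq:gain} follows from \eqref{eq:theta}. If $\kappa>0$, equality forces $\tau=t$, as under $\Sigma^\star_t\nu$.

On $\{\chi\ge t\}$, we have $V_t(\Sigma^\star_t\nu)=Y^{t,\eps}_t$, and the processes $Y^t(\bar\nu)$ and $Y^{t,\eps}$ have the same generator on $[t,\theta]$. If $\theta=T$, both end at $\xi^\star+\eps$. If $\theta<T$, then $\theta\le t'$, and \eqref{eq:theta} and \eqref{eq:block} give
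\[
Y^t_\theta(\bar\nu)\le Y_\theta^{t,\eps}+\e^{KT}\kappa^-(t'-t).
\]
Comparison on $[t,\theta]$ yields \eqref{eq:gain}. Under the strict hypotheses, the last display is strict on $\{\theta<T\}$. Equality in \eqref{eq:gain} then forces $\theta=T$, so that the agent stays and obeys until the end, as under $\Sigma^\star_t\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications $(iii)\Rightarrow(ii)$ and $(iv)\Rightarrow(v)$ are immediate.

\medskip
\textbf{Step 1: $(ii)$ or $(v)$ implies $(i)$.} In both cases, Proposition \ref{prop:nec} applies along a sequence of partitions, with $\delta+\eps+|\Pi|\to0$. Fix $t$, and let $r_n$ be the first date of the $n$-th partition which is at least $t$. Then $Y^t_{r_n}\ge\uY_{r_n}-o(1)$. Since $r_n\to t$ and both processes are continuous, we obtain $V_t\ge\uY_t$.

\medskip
\textbf{Step 2: $(i)$ implies $(iii)$ and the existence part of $(iv)$.} Let $\eps\ge0$ and $S:=\uY+\eta_\eps$, so that $\zeta=\uZ$ and $\psi_r=H_r(\uY_r,\uZ_r,\pi_r^\star)-\eta_\eps'(r)$. For $r\in[t,t']$ and $a\in A$, regularity and Assumption \ref{ass}.$(i)$ give
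\[
h_r(t,S_r,\uZ_r,\pi^\star_r,a)\le H_r(\uY_r,\uZ_r,\pi_r^\star)+\Lambda(t'-t)+K\eta_\eps(r).
\]
Since $-\eta_\eps'-K\eta_\eps=K\e^{-2KT}\eps$, the first inequality in \eqref{eq:block} holds with
\[
\kappa:=K\e^{-2KT}\eps-\Lambda(t'-t).
\]
By comparison, Lemma \ref{lem:selves} and continuity, we have, simultaneously for all $r\ge t$,
\[
Y^{t,\eps}_r\ge Y^t_r+\e^{-KT}\eps\ge\uY_r+\e^{-KT}\eps\ge S_r,
\]
and the last inequality is strict if $\eps>0$. Thus Lemma \ref{lem:block} applies. For $\eps=0$, it bounds the gain from any deviation by $\e^{2KT}\Lambda(t'-t)^2$, which proves $(iii)$. In the setting of $(iv)$, we have $\kappa>0$ for all consecutive dates, so $\Sigma^\star$ is a $\Pi$-equilibrium.

\medskip
\textbf{Step 3: uniqueness in $(iv)$.} Let $\Sigma$ be any $\Pi$-equilibrium. We prove by backward induction that $\Sigma_{t_i}\nu\sim\Sigma^\star_{t_i}\nu$ for every play $\nu$. This is trivial for $i=N$. Assume it for $i+1$, and put $\nu':=\Sigma_{t_i}\nu$ and $\nu'':=\Sigma^\star_{t_i}\nu$. The three plays $\nu$, $\nu'$ and $\nu''$ agree before $t_i$. By the induction hypothesis,
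\[
\nu'=\Sigma_{t_{i+1}}\nu'\sim\Sigma^\star_{t_{i+1}}\nu',\qquad\Sigma_{t_{i+1}}\nu''\sim\Sigma^\star_{t_{i+1}}\nu''=\nu''.
\]
Applying \eqref{eq:eq} for $\Sigma$ to the play $\nu''$, we find
\[
V_{t_i}(\Sigma^\star_{t_i}\nu')=V_{t_i}(\nu'')=V_{t_i}(\Sigma_{t_{i+1}}\nu'')\le V_{t_i}(\Sigma_{t_i}\nu'')=V_{t_i}(\nu')=V_{t_i}(\Sigma^\star_{t_{i+1}}\nu').
\]
Hence equality holds in \eqref{eq:gain} for the play $\nu'$. Lemma \ref{lem:block} gives $\nu'\sim\Sigma^\star_{t_{i+1}}\nu'\sim\Sigma^\star_{t_i}\nu'=\nu''$, which completes the induction. For $i=0$, we conclude that the outcome of $\Sigma$ is $\af$.
\end{proof}

\begin{remark}
Self-enforcement in the finite game does not require the perturbation. Let $\uY^\Pi$ solve \eqref{eq:ref} with $H_r$ replaced by $\max_ah_r(t_i,\cdot,a)$ on $[t_i,t_{i+1})$. Suppose that $Y^{t_i}\ge\uY^\Pi$ on $[t_i,t_{i+1}]$ for every $i$. Then Lemma {\rm\ref{lem:block}}, with $\eps=\kappa=0$, shows that $\af$ is the outcome of a $\Pi$-equilibrium of the unperturbed severance mechanism $\uY^\Pi$. Quitting at once after every history is another equilibrium of that game. The bonus serves to break such ties.
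\end{remark}

\section{The second-best problem: examples}\label{sec:examples}

We now specialise to Example (A). The principal's criterion is
\[
J(\pi,\xi,\alpha):=\E^\alpha\bigg[\Phi-\int_0^T\Psi(\pi_r)\d r-\Psi(\xi)\bigg].
\]
Here $\Phi$ is a $\P$-square-integrable functional of the output, and the locally Lipschitz function $\Psi$ is the cost of providing utility. For a bounded function $k$ on $[0,T]$, write
\[
U_t[k]:=\E^\alpha\bigg[k(T-t)\xi+\int_t^Tk(r-t)\big(\pi_r-c_r(\alpha_r)\big)\d r\bigg|\Fc_t\bigg].
\]
Let $\rho_0:=\rho(0)$, $f_0(v):=\e^{-\rho_0v}$ and $\Delta:=f-f_0$. The ratio $f/f_0$ is non-decreasing. Hence $\Delta\ge0$, and $\Delta(v)=0$ if and only if $f$ is exponential on $[0,v]$.

\medskip
We have $V_t=U_t[f]$, and $\uY_t$ is the essential supremum of $U_t[f_0]$ over all efforts. So $\Rc_t:=\uY_t-U_t[f_0]\ge0$ is what an exponential discounter with rate $\rho_0$ would gain by disobeying. By Theorem \ref{thm:main}, an allocation is implementable if and only if
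\begin{equation}\label{eq:crit}
\Rc_t\le U_t[\Delta],\qquad t\in[0,T].
\end{equation}

\subsection{Agent with a flat wage}\label{sec:flat}

Suppose that $c$ and the allocation are deterministic. Then $\hat\alpha=a_0$ is optimal in \eqref{eq:ref}, and \eqref{eq:crit} becomes
\[
\int_t^Tf(r-t)c_r(\alpha_r)\d r\le\Delta(T-t)\xi+\int_t^T\Delta(r-t)\pi_r\d r,\qquad t\in[0,T].
\]
Consider a constant wage $w>0$, and an effort which costs $\bar c$ per unit of time until $T-\delta$ and nothing afterwards. The ratio $\int_0^vf_0\big/\int_0^vf$ is non-increasing in $v$. This allocation is therefore implementable as soon as
\[
\frac{\bar c}{w}\le1-\frac{\int_0^\delta f_0(v)\d v}{\int_0^\delta f(v)\d v}.
\]
For the quasi-hyperbolic discount function
\begin{equation}\label{eq:qh}
f(v)=\beta\e^{-\gamma v}+(1-\beta)\e^{-(\gamma+\lambda)v},\qquad\beta\in(0,1),\ \gamma\ge0,\ \lambda>0,
\end{equation}
we have $\rho_0=\gamma+(1-\beta)\lambda$. With the values $(\beta,\gamma,\lambda)=(0.7,0.0387,2.197)$ of \cite[Figure 1]{HP} and $\delta=5$, the two integrals are approximately $1.389$ and $3.316$, and the bound exceeds $0.58$.

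\subsection{Agent with unlimited liability}

Let payments now be real-valued and bounded below by $-L$, where $L\ge0$. If the relationship ends before $T$, the agent receives a non-negative lump sum and is then held at the floor: he gets the flow $-L$ until $T$, and the terminal payment $-L$. Measuring flows and terminal payments from the floor adds a deterministic constant to the utility of each self, and gives back Example (A). Thus $(\pi,\xi,\alpha)$ is implementable if and only if $(\pi+L,\xi+L,\alpha)$ satisfies \eqref{eq:crit}.

\medskip
Let ${\rm V}^{\rm P}_L$ be the resulting value, and let ${\rm V^P_{FB}}$ be the first-best value over all bounded real-valued payments. We write ${\rm V^P_{out}}$ for the value in the model of \cite{HP}, described in Remark \ref{rmk:eq}.$(ii)$, with arbitrary square-integrable payments.

\begin{theorem}\label{thm:FB}
\begin{enumerate}
\item Suppose that there is no $\delta>0$ for which $f$ is exponential on $[0,\delta]$. Then
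\[
\lim_{L\to\infty}{\rm V}^{\rm P}_L={\rm V^P_{FB}}.
\]
\item Let $d=1$, $X=B$, $A=[0,\bar a]$ with $\bar a>0$, $b(a)=a$, $c(a)=a^2/2$, $\Phi=X_T$ and $\Psi=\exp$. If $f$ is exponential on some interval $[0,\delta]$ with $\delta>0$, then $\sup_L{\rm V}^{\rm P}_L<{\rm V^P_{FB}}$. Moreover, ${\rm V^P_{out}}<{\rm V^P_{FB}}$ for every $f$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:proofs}. It shows that every allocation becomes implementable for large $L$, once its effort is modified on an arbitrarily short final interval. The floor affects only the severance package, so the agent faces no large penalties on the equilibrium path.

\subsection{Agent with instantaneous gratification}

We return to non-negative payments, and take $\Psi(x)=x^q$ with $q>1$. Let ${\rm V^P}(\lambda)$ be the principal's value for the discount function \eqref{eq:qh}, with $\beta$ and $\gamma$ fixed. Write $U_t:=U_t[\e^{-\gamma\cdot}]$ for the agent's long-run continuation utility, and define
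\[
{\rm V^P_{LC}}:=\sup\big\{J(\af):\beta U_0\ge R_0,\ U_t\ge0\text{ for all }t\in[0,T]\big\}.
\]
This is a problem with observable effort, in which the agent is free to walk away empty-handed.

\begin{theorem}\label{thm:IG}
We have $\lim_{\lambda\to\infty}{\rm V^P}(\lambda)={\rm V^P_{LC}}$.
\end{theorem}

The proof is in Appendix \ref{app:proofs}. The reason for the result is that $\rho_0\to\infty$, so that the severance needed to make a self quit tends to zero at every date before $T$, while the long-run part of his utility is unaffected.

\appendix
\section*{Appendix}

\section{On comparison for quadratic BSDEs}

\begin{lemma}\label{lem:comp}
Let the progressive generator $g_r(y,z)$ satisfy the inequality in Assumption {\rm\ref{ass}}.$(i)$, and let $\theta\le\tau$ be stopping times. Let $Y$ and $Y'$ be bounded and continuous, and let $\int Z\cdot\d B$ and $\int Z'\cdot\d B$ be {\rm BMO} martingales. Suppose that, on $[\theta,\tau]$,
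\[
\d Y_r=-\big(g_r(Y_r,Z_r)+\phi_r\big)\d r+Z_r\cdot\d B_r,\qquad\d Y'_r=-g_r(Y_r',Z'_r)\d r+Z'_r\cdot\d B_r,
\]
where $\phi$ is bounded from above or from below. Then there are a probability $\Q$ equivalent to $\P$ and a process $\Gamma$, with $|\log\Gamma_r|\le K(r-\theta)$, such that
\[
Y_\theta-Y'_\theta=\E^\Q\bigg[\Gamma_\tau(Y_\tau-Y'_\tau)+\int_\theta^\tau\Gamma_r\phi_r\d r\bigg|\Fc_\theta\bigg].
\]
\end{lemma}
\begin{proof}
This is the usual linearisation. Write $g(Y,Z)-g(Y',Z')=u(Y-Y')+v\cdot(Z-Z')$, with $|u|\le K$ and $|v|\le K(1+|Z|+|Z'|)$. The martingale $\int\1_{[\theta,\tau]}v\cdot\d B$ is BMO. Its stochastic exponential is therefore uniformly integrable, by \cite[Theorem 2.3]{Kaz}, and it defines $\Q$. With $\Gamma_r:=\exp(\int_\theta^ru_s\d s)$, the process $\Gamma(Y-Y')+\int_\theta^\cdot\Gamma_r\phi_r\d r$ is a local $\Q$-martingale on $[\theta,\tau]$. We conclude by localisation, using bounded convergence for the first term and monotone convergence for the second.
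\end{proof}

\section{Proofs of Section \ref{sec:examples}}\label{app:proofs}

We first describe a modification used in both proofs. Given an allocation $\af=(\pi,\xi,\alpha)$, $\mu\in[0,1]$ and $\delta\in(0,T)$, define $\af^{\mu,\delta}$ by adding $\mu$ to $\xi$, and by replacing $\alpha$ with $\hat\alpha$ on $[T-\delta,T]$. Adding constants to the payments changes neither $\hat\alpha$ nor $\Rc$. Hence
\begin{equation}\label{eq:layer0}
\Rc_t(\af^{\mu,\delta})=0,\qquad t\ge T-\delta.
\end{equation}
Since $b$ is bounded, two efforts which differ only on an interval of length $\delta$ have densities, and conditional densities, which are within $C\sqrt\delta$ of each other in $L^2$. Therefore
\begin{equation}\label{eq:layer}
\big|J(\af^{\mu,\delta})-J(\af)\big|\le C\big(\mu+\sqrt\delta\big),\qquad\big|U_t[k](\af^{\mu,\delta})-U_t[k](\af)-\mu k(T-t)\big|\le C\|k\|_\infty\sqrt\delta,
\end{equation}
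where $C$ depends on $\af$, but not on $t$, $\mu$, $\delta$, $k$ or $f$.

\subsection{Proof of Theorem \ref{thm:FB}}

We argue $(i)$. Clearly ${\rm V}^{\rm P}_L\le{\rm V^P_{FB}}$. Let $\af$ have bounded payments and $V_0(\af)\ge R_0$. For small $\delta$, put $\mu:=C\sqrt\delta/f(T)$, with the constant of \eqref{eq:layer}. Then $\af^{\mu,\delta}$ satisfies the participation constraint. Let $L_0:=\|\xi\|_\infty+\|\pi\|_\infty+\|c\|_\infty$, and shift the payments of $\af^{\mu,\delta}$ by $L\ge L_0$. Since $\Delta\ge0$, the shifted allocation satisfies
\[
U_t[\Delta]\ge(L-L_0)\Delta(T-t)\ge0.
\]
For $t\ge T-\delta$, \eqref{eq:crit} follows from \eqref{eq:layer0}. For $t<T-\delta$, it holds once $L$ is large, because $\Rc$ is bounded independently of $L$ and $\min_{[\delta,T]}\Delta>0$. Hence $\liminf_L{\rm V}^{\rm P}_L\ge J(\af)-C\sqrt\delta$. We conclude by letting $\delta\to0$ and optimising over $\af$.

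\medskip
We now argue $(ii)$, in three steps.

\medskip
\textbf{Step 1.} For $\mu>0$, the Lagrangian $J+\mu(V_0-R_0)$ is maximised pointwise by the deterministic allocation $\bar\af$ given by
\[
\bar\pi_t:=\log(\mu f(t)),\qquad\bar\xi:=\log(\mu f(T)),\qquad\bar\alpha_t:=\bar a\wedge\frac1{\mu f(t)}>0.
\]
The value $V_0(\bar\af)$ is continuous in $\mu$ and ranges over $\R$, so we may fix $\mu$ such that $V_0(\bar\af)=R_0$. Let $\varphi(x):=|x|\wedge x^2$. By strict concavity of the integrands, there is $\kappa>0$ such that every allocation with $V_0\ge R_0$ satisfies
\[
J(\af)\le J(\bar\af)-\kappa\,\E^\alpha\bigg[\varphi(\xi-\bar\xi)+\int_0^T\big(\varphi(\pi_r-\bar\pi_r)+\varphi(\alpha_r-\bar\alpha_r)\big)\d r\bigg].
\]
Thus ${\rm V^P_{FB}}=J(\bar\af)$. If one of the two strict inequalities in the statement failed, there would be feasible allocations $\af^n$ for the corresponding problem such that
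\begin{equation}\label{eq:L1}
\E^{\alpha^n}\bigg[|\xi^n-\bar\xi|+\int_0^T\big(|\pi_r^n-\bar\pi_r|+|\alpha^n_r-\bar\alpha_r|\big)\d r\bigg]\longrightarrow0.
\end{equation}

\textbf{Step 2.} Extend $f$ to a function of class $C^1$ on $[-T,T]$, and put
\[
\Xi^n(s):=f(T-s)\xi^n+\int_0^Tf(r-s)\big(\pi^n_r-c(\alpha^n_r)\big)\d r.
\]
Regard $\Xi^n$ as a random element of the Hilbert space $W^{1,2}(0,T)$, with norm $\|\cdot\|$. By martingale representation,
\[
\Mc^n_t:=\E^{\alpha^n}[\Xi^n|\Fc_t]-\E^{\alpha^n}[\Xi^n]=\int_0^t\Zc^n_r\,\d B_r^{\alpha^n},
\]
and \eqref{eq:L1} gives $\E^{\alpha^n}\|\Mc^n_T\|\to0$. For $x>0$, stop $\Mc^n$ when its norm reaches $x$. It is stopped before $T$ with probability at most $\E^{\alpha^n}\|\Mc_T^n\|/x$, and the stopped martingale has expected quadratic variation at most $x\,\E^{\alpha^n}\|\Mc^n_T\|$. Hence
\[
\P^{\alpha^n}\bigg[\int_0^T\|\Zc_r^n\|^2\d r>x^2\bigg]\le\frac2x\,\E^{\alpha^n}\|\Mc_T^n\|\longrightarrow0.
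\]
Let $z^n_r:=\sup_s|\Zc^n_r(s)|$. By Sobolev embedding, $\int_0^T(z^n_r)^2\d r\to0$ in $\P^{\alpha^n}$-probability.

\medskip
\textbf{Step 3.} We drop the index $n$, and put
\[
\Theta_r:=\alpha_r\big(f(T)\alpha_r/2-z_r\big)^+,
\]
which is a bounded process. Let $\alpha'$ be obtained from $\alpha$ by switching to zero effort at those times $r\in[t,t')$ at which $\Theta_r>0$. If the payments and the later efforts are unchanged, self $t$ gains
\begin{equation}\label{eq:dev}
\E^{\alpha'}\bigg[\int_t^{t'}\1_{\{\Theta_r>0\}}\alpha_r\Big(\frac{f(r-t)\alpha_r}2-\Zc_r(t)\Big)\d r\bigg|\Fc_t\bigg]\ge\E^{\alpha'}\bigg[\int_t^{t'}\Theta_r\d r\bigg|\Fc_t\bigg].
\end{equation}

Suppose first that $f$ is exponential on $[0,\delta]$, and that $\af$ is implementable for some $L$. Then \eqref{eq:crit} gives $\Rc_{T-\delta}=0$, so $\alpha$ is optimal for self $T-\delta$. Taking $(t,t')=(T-\delta,T)$ in \eqref{eq:dev}, we get $\Theta=0$ almost everywhere on $[T-\delta,T]$.

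Suppose next that $\alpha$ is an equilibrium in the model of \cite{HP}. Then the gain \eqref{eq:dev} is $o(t'-t)$, uniformly in $t$. Replacing $\E^{\alpha'}$ by $\E^\alpha$ on its right-hand side costs $O((t'-t)^{3/2})$. Summing over finer and finer partitions, we get $\Theta=0$ almost everywhere on $[0,T]$.

In both cases, $\alpha^n\le2z^n/f(T)$ almost everywhere on a fixed interval $[T-\delta,T]$. By Step 2, $\int_{T-\delta}^T\alpha^n_r\d r\to0$ in $\P^{\alpha^n}$-probability. This contradicts \eqref{eq:L1}, since $\bar\alpha>0$.\qed

\subsection{Proof of Theorem \ref{thm:IG}}

Write $\widetilde U_t:=U_t[\e^{-(\gamma+\lambda)\cdot}]$, so that $V_t=\beta U_t+(1-\beta)\widetilde U_t$.

\medskip
\textbf{Step 1: lower bound.} Let $\af$ be feasible for ${\rm V^P_{LC}}$. Such allocations exist: take the effort $a_0$, no flow and a large constant $\xi$. Fix $\mu\in(0,1]$, and put $\mu':=\mu\e^{-\gamma T}/2$. By \eqref{eq:layer}, for all small $\delta$ we have $U_t(\af^{\mu,\delta})\ge U_t(\af)+\mu'$, for every $t$ and every $\lambda$. Payments are non-negative, so $\widetilde U_t\ge-\|c\|_\infty/\lambda$. Hence
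\[
V_t(\af^{\mu,\delta})\ge\beta U_t(\af)+\beta\mu'-\frac{\|c\|_\infty}\lambda.
\]
On the other hand, for $t\le T-\delta$, the solution of \eqref{eq:ref} for $\af^{\mu,\delta}$ satisfies
\[
\uY_t\le(\|\xi\|_\infty+1)\e^{-\rho_0\delta}+\frac{\|\pi\|_\infty}{\rho_0}.
\]
Since $\rho_0\to\infty$, for large $\lambda$ we obtain both $V_0\ge R_0$ and $V_t\ge\uY_t$ on $[0,T-\delta]$. For $t\ge T-\delta$, the effort is $\hat\alpha$, and the generator of self $t$ dominates $H$ along $(\uY,\uZ)$ because $\uY\ge0$. So $V_t\ge\uY_t$ there as well, by comparison. By Theorem \ref{thm:main},
\[
\liminf_{\lambda\to\infty}{\rm V^P}(\lambda)\ge J(\af)-C\big(\mu+\sqrt\delta\big).
\]
Letting $\delta\to0$ and then $\mu\to0$, and optimising over $\af$, we find $\liminf_\lambda{\rm V^P}(\lambda)\ge{\rm V^P_{LC}}$.

\medskip
\textbf{Step 2: upper bound.} Let $\af$ be implementable, with $V_0\ge R_0$ and $J(\af)\ge{\rm V^P}(\lambda)-1/\lambda$. By Theorem \ref{thm:main}, $V_t\ge\uY_t\ge0$ for all $t$. Fubini's theorem and the tower property give
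\[
U_t=V_t+(1-\beta)\lambda\,\E^\alpha\bigg[\int_t^T\e^{-(\gamma+\lambda)(r-t)}U_r\d r\bigg|\Fc_t\bigg].
\]
Hence $\|U_t^-\|_\infty\le\lambda\int_t^T\|U_r^-\|_\infty\d r$, and $U\ge0$ by Gronwall's lemma.

By Step 1, $J(\af)$ is bounded below for large $\lambda$. Also $\E^\alpha[\Phi]$ is bounded uniformly in $\alpha$. Therefore $\E^\alpha[\xi^q+\int_0^T\pi_r^q\d r]\le C$, and H\"older's inequality gives
\[
\widetilde U_0\le C\big(\e^{-\lambda T}+\lambda^{-(q-1)/q}\big).
\]
It follows that $\beta U_0\ge R_0-o(1)$. Adding a constant of size $o(1)$ to $\xi$ thus makes $\af$ feasible for ${\rm V^P_{LC}}$, and by Minkowski's inequality this changes $J$ by $o(1)$. We conclude that $\limsup_\lambda{\rm V^P}(\lambda)\le{\rm V^P_{LC}}$.\qed

\end{document}
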